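\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\be}{\mathbf e}
\newcommand{\bm}{\mathbf m}
\newcommand{\bp}{\mathbf p}
\newcommand{\eps}{\epsilon}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\sN}{\mathsf N}
\newcommand{\nz}[1]{\|#1\|_{\Z}}

\begin{document}

\title[Dimension of divergent on average trajectories]{The exact dimension of divergent on average trajectories for higher rank actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $d\ge3$. We show that the points of the $(d-1)$-dimensional closed horosphere in $\SL_d(\R)/\SL_d(\Z)$ that diverge on average under the expanding diagonal semigroup form a set of Hausdorff dimension $d-2$ and packing dimension $\frac{(d-1)^2}{d}$. This corrects the upper bound $\frac{d-1}2$ stated by W.~Kim, which fails for $d\ge4$. The number $\frac{d-1}2$ turns out to be the exact packing dimension of those points that have finite Diophantine type.

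We also prove that the exceptions to the inhomogeneous uniform version of Littlewood's conjecture have packing dimension at most $\frac{d-1}{2}$. For $d=3$, the exceptions lying on no rational line have packing dimension exactly $1$ and Hausdorff dimension at least $\frac27$.
\end{abstract}

\maketitle

\section{Introduction}

By theorems of Margulis and Dani, a unipotent orbit in the space of lattices loses no mass to the cusp. A diagonal orbit can lose all of it. For higher rank diagonal actions this is a basic obstacle to applying measure rigidity to an individual orbit, since the orbit averages may converge to the zero measure. In this paper we determine how often this happens on a closed horosphere, and we give applications to inhomogeneous Diophantine approximation.

\subsection{One-dimensional diagonal flows}
Let $d\ge3$, $n=d-1$, $G=\SL_d(\R)$, $\Gamma=\SL_d(\Z)$ and $X=G/\Gamma$. For $\xi,\tau\in\R^n$ put $\bar\tau=\tau_1+\dots+\tau_n$ and
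\[
u(\xi)=\begin{pmatrix}\mathrm{Id}_n&\xi\\0&1\end{pmatrix},\qquad
a_\tau=\operatorname{diag}(e^{\tau_1},\dots,e^{\tau_n},e^{-\bar\tau}).
\]
The orbit of $u(\xi)\Gamma$ along $\tau=(t,\dots,t)$ diverges exactly when $\xi$ is singular. Singular vectors have Hausdorff dimension $\frac{(d-1)^2}d$, by Cheung \cite{Che} and Cheung--Chevallier \cite{CC}. The value is the same for divergence on average \cite{KKLM} and for packing dimension \cite{DFSU}. For cone actions on products of spaces of lattices, see \cite{GW}.

\subsection{Higher rank diagonal actions}
Let $A=\{a_\tau\}$, and let $A^+$ be the semigroup where all $\tau_i>0$. Following Kim \cite{Kim}, we call $x\in X$ \emph{$A^+$-divergent on average} if for every compact $K\subset X$
\[
\#\{\tau\in\{1,\dots,N\}^n:a_\tau x\in K\}=o(N^n).
\]
Let $\Div$ be the set of $\xi\in\R^n$ for which $u(\xi)\Gamma$ has this property.

The main theorem of \cite{Kim} asserts that $\dim_H\Div\le\frac{d-1}2$. For $d\ge4$ this cannot hold. Write $\nz{\cdot}$ for the distance to $\Z$. For $q\in\Z$ and $\bm\in\Z^n$, the lattice $a_\tau u(\xi)\Z^d$ and its dual contain, respectively and up to the signs of the coordinates, the vectors
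\begin{equation}\label{short}
\begin{aligned}
&\big(e^{\tau_1}\nz{q\xi_1},\dots,e^{\tau_n}\nz{q\xi_n},\,e^{-\bar\tau}q\big),\\
&\big(e^{-\tau_1}m_1,\dots,e^{-\tau_n}m_n,\,e^{\bar\tau}\nz{\bm\cdot\xi}\big).
\end{aligned}
\end{equation}
A lattice leaves every compact set as it, or its dual, acquires short nonzero vectors. Hence every rational hyperplane lies in $\Div$, and $\dim_H\Div\ge d-2$. Our first result gives the exact dimensions.

\begin{thm}\label{main}
For every $d\ge3$,
\[
\dim_H\Div=d-2\qquad\text{and}\qquad\dim_P\Div=\frac{(d-1)^2}{d}.
\]
\end{thm}

For $d=3$ the Hausdorff dimension agrees with the value in \cite{Kim}. However, the argument of \cite[\S4.1]{Kim} estimates upper box dimensions, so it would also give $\dim_P\Div\le\frac{d-1}2$. By Theorem \ref{main} this is false for every $d\ge3$. We therefore use no result of \cite{Kim}, although we use its strategy.

The next theorem shows where the number $\frac{d-1}2$ belongs. Let $|\cdot|$ be the supremum norm and put
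\begin{gather*}
\psi_\xi(T)=\min\{\nz{\bm\cdot\xi}:\bm\in\Z^n,\ 0<|\bm|\le T\},\\
\omega(\xi)=\limsup_{T\to\infty}\frac{-\log\psi_\xi(T)}{\log T},\qquad
\widehat\omega(\xi)=\liminf_{T\to\infty}\frac{-\log\psi_\xi(T)}{\log T}.
\end{gather*}
Both exponents are infinite on rational hyperplanes. For $S\subset\R^n$, let $S^*$ be the set of points of $S$ that lie on no rational hyperplane.

\begin{thm}\label{fine}
Let $d\ge3$.
\begin{enumerate}
\item Every $\xi$ with $\widehat\omega(\xi)=\infty$ lies in $\Div$, and the rest of $\Div$ has Hausdorff dimension at most $\frac{d-1}2$.
\item $\dim_P\{\xi\in\Div:\omega(\xi)<\infty\}=\frac{d-1}2$.
\item If $d\ge5$, then $\dim_H\Div^*=d-3$.
\end{enumerate}
\end{thm}

\subsection{The inhomogeneous Littlewood problem}
Let $\Xi$ be the set of $\xi\in\R^n$ such that
\begin{equation}\label{exception}
\liminf_{q\to\infty}\,q\prod_{i=1}^n\nz{q\xi_i-\theta_i}>0\quad\text{for some }\theta\in\R^n.
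\end{equation}
For $d=3$, Shapira \cite{Sha} showed that $\Xi$ is a null set containing all rational lines, and Bugeaud \cite[Problem 24]{Bug} asked whether $\Xi^*$ is empty. The second main assertion of \cite{Kim} is $\dim_H\Xi\le\frac{d-1}2$; its proof relies on the first. Very recently Moshchevitin \cite{Mos} answered Bugeaud's question with explicit pairs in $\Xi^*$. These pairs have $\widehat\omega=\infty$, and so belong to a set of Hausdorff dimension zero.

We prove Kim's bound in the stronger form of packing dimension. For $d=3$ we show that it is attained even after the rational lines are removed.

\begin{thm}\label{little}
For every $d\ge3$ we have $\dim_P\Xi\le\frac{d-1}2$. For $d=3$,
\[
\dim_P\Xi^*=1\qquad\text{and}\qquad\dim_H\Xi^*\ge\tfrac27.
\]
The lower bounds come from pairs with $\omega(\xi)<\infty$, each of which satisfies \eqref{exception} for a set of $\theta$ of Hausdorff dimension $2$.
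\end{thm}

We do not determine $\dim_H\Div^*$ for $d=3,4$, nor $\dim_H\Xi^*$. We expect that $\dim_H\Xi=1$ for all $d$, but for $d\ge4$ this remains open.

\subsection{Discussion of the proofs}
The plan for the bound $\frac n2$ is due to Kim. One follows $n$ rays, one near each edge of the cone $A^+$. The $i$-th ray expands $\xi_i$ twice as fast as the other coordinates, and staying in the cusp along it should cost half of the digits of $\xi_i$. The tools are a Benoist--Quint height function \cite{BQ} with the optimal contraction rate (cf.\ \cite{Kha}) and the counting method of \cite{KKLM}.

For the $n$ costs to add up, the $i$-th height must be insensitive to the other coordinates. This fails near rational hyperplanes of small height. Our main observation, Lemma \ref{stable}, is that it fails nowhere else. The points that are too close to such hyperplanes form a set of dimension $n-1$, and this gives the Hausdorff dimension in Theorem \ref{main}.

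For the upper bound in Theorem \ref{little} we add, as Kim does, the measure rigidity theorems of \cite{EKL,EL}. The lower bounds in Theorems \ref{fine}(2) and \ref{little} come from vectors whose coordinates share every second continued fraction denominator.

\subsection{Structure of the paper}
Section 2 constructs the height functions. Section 3 combines the $n$ directions into a covering estimate. Theorems \ref{main} and \ref{fine} are proved in Section 4, and Theorem \ref{little} in Section 5.

\section{Height functions along rays}

\subsection{Notation}
The norm $\|\cdot\|$ is Euclidean. The letter $C$ and implied constants depend only on $d$ unless indicated otherwise. All our subsets of $\R^n$ are $\Z^n$-periodic, so for upper bounds we work in $[0,1)^n$. We use standard facts on dimensions from \cite[Chapter 2]{Fal}.

Fix an integer $b$, large in terms of $d$; in the end $b\to\infty$. Put
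\[
g_\tau=a_{\tau\log b},\qquad \eps_k=b^{-2dk(d-k)}\quad(0\le k\le d).
\]
Let $K$ be the compact set of lattices with no nonzero vector shorter than $\eps_1/d$. Then
\begin{equation}\label{outK}
x\notin K,\ |\Delta|\le1\ \Longrightarrow\ u(\Delta)x\text{ has a nonzero vector shorter than }\eps_1 .
\end{equation}
Rounding $\tau\log b$ to an integer vector and enlarging $K$, we see that
\begin{equation}\label{doa}
\#\{\tau\in\{1,\dots,L\}^n:g_\tau u(\xi)\Gamma\in K\}=o(L^n)\qquad\text{for }\xi\in\Div.
\end{equation}

A primitive subgroup $V$ of rank $k$ of a lattice is represented by the wedge $v\in\bigwedge^k\R^d$ of a basis, with coordinates $v_I$ for $I\subset\{1,\dots,d\}$, $\#I=k$. We write $\|V\|=\|v\|$, with $\|\{0\}\|=1$. If $V+W$ denotes the primitive closure of the sum, then
\begin{equation}\label{submod}
\|V\cap W\|\,\|V+W\|\le\|V\|\,\|W\|.
\end{equation}
The map $u(\xi)$ does not change the coordinates $v_I$ with $d\in I$, while
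\begin{equation}\label{plucker}
(u(\xi)v)_I=v_I+\sum_{j\in I}\pm\,\xi_j\,v_{(I\setminus\{j\})\cup\{d\}}\qquad(d\notin I).
\end{equation}
The following lemma is the usual mechanism behind the height functions of \cite{EMM,BQ}.

\begin{lem}\label{unique}
Let $\sN$ be a function on the primitive subgroups of a lattice such that $\sN(V)\ge\eps_{\operatorname{rk}V}$ and $\sN(V\cap W)\sN(V+W)\ll\sN(V)\sN(W)$. Then for each $k$ at most one $V$ of rank $k$ satisfies $\sN(V)\le b^{d+1}\eps_k$.
\end{lem}

\begin{proof}
Two such subgroups would give, for some $j\ge1$,
$b^{4dj^2}\eps_k^2=\eps_{k-j}\eps_{k+j}\ll b^{2d+2}\eps_k^2$. This is false for large $b$.
\end{proof}

\subsection{Rays near an edge}
Fix $1\le i\le n$ and integers $h\ge1$, $l_0\ge d^4h$. Put $B=b^{2nh}$, so that $B^6\le b^{l_0/2}$, and
\begin{gather*}
E=E(h,l_0)=\{\xi\in[0,1)^n:\psi_\xi(B^6)\ge b^{-l_0/2}\},\\
\Sigma_i(h)=\Big\{\sigma\in\Z^n:\ \sigma_j\in\{2,4,\dots,2h\}\text{ for }j\ne i,\quad 2\sigma_i+\sum_{j\ne i}\sigma_j=0\Big\}.
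\end{gather*}
Fix $\sigma\in\Sigma_i(h)$ and let $x_l(\xi)=g_{\sigma+l\be_i}u(\xi)\Gamma$. The $i$-th and $d$-th diagonal entries of $g_\sigma$ are equal, and $g_\sigma^{\pm1}$ has norm at most $B$ on every $\bigwedge^k\R^d$. Also
\begin{equation}\label{conj}
x_l(\xi+\Delta)=u(\Delta')x_l(\xi),\qquad\Delta'_i=b^{2l}\Delta_i,\quad|\Delta_j'|\le Bb^l|\Delta_j|\ \ (j\ne i).
\end{equation}

Decompose $w\in\bigwedge^k\R^d$ as $w^++w^-+w^0$. Here $w^+$ collects the coordinates with $i\in I$, $d\notin I$, and $w^-$ those with $d\in I$, $i\notin I$. The element $g_{\be_i}$ multiplies the three parts by $b$, $b^{-1}$ and $1$. Moreover $u(t\be_i)w=w+tJw^-$, where $J$ is an isometry from the minus space to the plus space. Put $\|w\|_*=\max(\|w^+\|,\|w^-\|)$.

For a primitive $V\le\Z^d$ of rank $1\le k\le n$, write $w_l(\xi)=g_{\sigma+l\be_i}u(\xi)v$. The part $w_l^-$ does not depend on $\xi$.

\begin{lem}[Stability]\label{stable}
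Let $l\ge l_0$ and $\xi\in E$, and suppose that $\|w^0_l(\xi)\|\le1$ and $\|w_l(\xi)\|_*\le1$. Then $\|w_l^-\|\ge b^{-l}$. If $|\xi'-\xi|\le b^{-2l}$ and $t=b^{2l}(\xi_i'-\xi_i)$, then
\[
\|w_l^+(\xi')-w_l^+(\xi)-tJw_l^-\|\le b^{-2}\|w_l^-\|,\qquad
\|w_l^0(\xi')-w_l^0(\xi)\|\le b^{-l/2}.
\]
\end{lem}

\begin{proof}
Let $v'$ be the part of $v$ with $I\supset\{i,d\}$. The hypotheses give $\|v'\|\le B$ and $\|v^-\|\le Bb^l$.

Suppose that $v'=v^-=0$. Then $u(\xi)v=v$. Since $\sigma+l\be_i$ has positive integer entries, $w_l(\xi)$ has a coordinate of size at least $b$, contrary to the hypotheses. So $v_I\neq0$ for some $I\ni d$.

In $I$, replace $d$ by $i$ if $i\notin I$, and by any $j\notin I$ otherwise. By \eqref{plucker} we obtain a coordinate of $(u(\xi)v)^+$ of the form $\bm\cdot\xi+m_0$, with integer coefficients and
\[
0<|\bm|\le\max(\|v'\|,\|v^-\|).
\]
This coordinate has size at most $Bb^{-l}<b^{-l_0/2}$. As $\xi\in E$, we get $|\bm|>B^6$. Hence $\|v^-\|>B^6$ and $\|w_l^-\|\ge B^5b^{-l}$.

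By \eqref{plucker}, the first difference in the lemma is $\ll Bb^l\cdot b^{-2l}\|v'\|\le B^2b^{-l}$. The second is $\ll Bb^{-2l}\|v^-\|\le B^2b^{-l}$. Both estimates follow.
\end{proof}

Call $V$ \emph{admissible} at $(\xi,l)$ if $\|w_l^0(\xi)\|\le(1+\frac1l)\eps_k$. The threshold decreases with $l$ in order to absorb the second error in Lemma \ref{stable}. Indeed, for $l\ge d^4$,
\begin{equation}\label{threshold}
\big(1+\tfrac1{l+1}\big)\eps_k+b^{-l/2}\le\big(1+\tfrac1l\big)\eps_k .
\end{equation}

A \emph{cube of level $l$} is a half-open $b$-adic cube of side $b^{-2l}$ in $[0,1)^n$. In each cube $Q$ of level $l\ge l_0$ that meets $E$, choose a point $\xi_Q\in Q\cap E$. Define the height
\[
\alpha(Q)=\max\Big\{1,\ \max_{V\text{ admissible at }(\xi_Q,l)}\frac{\eps_k}{\|w_l(\xi_Q)\|_*}\Big\}.
\]
Lemma \ref{stable} gives $\alpha(Q)\le b^l$. By \eqref{outK} and \eqref{conj},
\begin{equation}\label{high}
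\alpha(Q)>1\quad\text{if }x_l(\xi)\notin K\text{ for some }\xi\in Q.
\end{equation}

\begin{prop}[Contraction]\label{contr}
Let $Q$ be a cube of level $l\ge l_0$ that meets $E$. There is a probability vector $p_Q$ on the $b^2$ equal subintervals of the $i$-th side of $Q$ with the following property. If $Q'\subset Q$ has level $l+1$, meets $E$ and has $i$-th side $z$, then
\[
\frac{\alpha(Q')}{\alpha(Q)}\le3b,\qquad
p_Q(z)\ge\frac{1}{Cb^{1+\chi}\log b}\cdot\frac{\alpha(Q')}{\alpha(Q)},
\]
where $\chi=0$ if $\alpha(Q')>1$, and $\chi=1$ otherwise.
\end{prop}

\begin{proof}
Write $\xi=\xi_Q$ and $\alpha=\alpha(Q)$. For each $V$ put $w=w_l(\xi)$, and let $t_V\in\R$ minimize $\|w^++tJw^-\|$. Considering separately the cases $\|w^-\|\ge\frac14\|w\|_*$ and $\|w^-\|<\frac14\|w\|_*$, we find
\begin{equation}\label{line}
\|w^++tJw^-\|\ge\tfrac14\|w\|_*\min(1,|t-t_V|)\qquad(|t|\le1).
\end{equation}

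Let $\sN(V)=\max(\|w^0\|,\alpha\|w\|_*)$, which equals $1$ in ranks $0$ and $d$. By the definition of $\alpha$ we have $\sN(V)\ge\eps_k$. If $b^r=\alpha$ and $|t|\le1$, then
\[
g_{r\be_i}u(t\be_i)w=w^0+\alpha^{-1}w^-+\alpha(w^++tJw^-).
\]
The norm of this vector is $\ll\sN(V)$. By \eqref{line} it is also $\gg\sN(V)$ when $|t-t_V|\ge\frac14$. Choose $t$ at distance at least $\frac14$ from $t_{V\cap W}$ and $t_{V+W}$. Then \eqref{submod} shows that Lemma \ref{unique} applies to $\sN$. Thus the set $\mathcal V$ of subgroups of rank $1\le k\le n$ with $\sN(V)\le b^2\eps_k$ has at most $n$ elements. Put
\[
\gamma(t)=8+8\sum_{V\in\mathcal V}\frac1{\max(b^{-2},|t-t_V|)} .
\]

Now let $\xi'=\xi_{Q'}$, $\alpha'=\alpha(Q')$ and $t=b^{2l}(\xi_i'-\xi_i)$. We claim that
\begin{equation}\label{step}
\alpha'\le3b\,\alpha,\qquad\alpha'\le b^{\chi-1}\gamma(t)\,\alpha .
\end{equation}
This is clear if $\alpha'=1$. Otherwise let $V$ attain $\alpha'$. Then $\|w_l(\xi')\|_*\le b\eps_k/\alpha'\le1$, so Lemma \ref{stable} applies with base point $\xi'$. By \eqref{threshold}, $V$ is admissible at $(\xi,l)$. Therefore
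\[
\eps_k/\alpha\le\|w\|_*\le3\|w_l(\xi')\|_*\le3b\,\eps_k/\alpha',
\]
which gives the first inequality in \eqref{step}.

The second inequality is clear if $\alpha'\le3\alpha/b$. If not, the last display shows that $V\in\mathcal V$. By Lemma \ref{stable} and \eqref{line},
\begin{align*}
\frac{\eps_k}{\alpha'}&=b\max\big(\|w_l^+(\xi')\|,\,b^{-2}\|w^-\|\big)\\
&\ge\frac b2\|w^++tJw^-\|\ge\frac{b\,\eps_k}{8\alpha}\min(1,|t-t_V|).
\end{align*}
Together with $\alpha'\le3b\alpha$, this proves \eqref{step}.

Each subinterval $z$ corresponds to an interval of values of $t$ of length $b^{-2}$, and $\sum_z\sup_z\gamma\ll b^2\log b$. Take $p_Q(z)$ proportional to $\sup_z\gamma$.
\end{proof}

\subsection{The central ray}
Put $g=g_{(1,\dots,1)}$, and for $y\in X$ let
\[
\varrho(y)=\max\Big\{1,\ \max_V\,(\eps_k/\|V\|)^{1/k}\Big\},
\]
where $V$ runs over the primitive subgroups of $y$ of rank $1\le k\le n$. The next result is a version of \cite[Theorem 1.5]{KKLM}. We include a proof because we need the dependence on $y$.

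\begin{prop}\label{central}
The set of $\zeta\in[0,1)^n$ such that $g^lu(\zeta)y\in K$ for at most $D$ values of $l\in\{1,\dots,L\}$ is covered by $\varrho(y)^n(C\log b)^Lb^{n^2L+nD}$ cubes of side $b^{-dL}$.
\end{prop}

\begin{proof}
Let $V\le y$ have rank $k$ and wedge $w$. Write $u(\zeta)w=w'(\zeta)+w''$, where $w''$ collects the coordinates with $d\in I$. Then
\[
\|gu(\zeta)w\|\ge b^k\max(\|w'(\zeta)\|,b^{-d}\|w''\|).
\]
We claim that there is an affine subspace $\Pi_V$ of codimension $d-k$ such that, for $\zeta\in[0,1)^n$,
\begin{equation}\label{phi}
\|gu(\zeta)w\|\gg b^k\|w\|\phi_V(\zeta),\qquad\phi_V=\max\big(b^{-d},\min(1,\operatorname{dist}(\cdot,\Pi_V))\big).
\end{equation}
If $\|w''\|$ is a small enough multiple of $\|w\|$, then $\|w'(\zeta)\|\gg\|w\|$ and any $\Pi_V$ will do. Otherwise $|w_I|\gg\|w\|$ for some $I\ni d$. For $j\notin I$, the coordinate of $w'(\zeta)$ indexed by $(I\setminus\{d\})\cup\{j\}$ is $\pm w_I\zeta_j$ plus an affine function of the $\zeta_m$ with $m\in I\setminus\{d\}$. Let $\Pi_V$ be the common zero set of these $d-k$ coordinates. This proves \eqref{phi}.

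Put $\varrho=\varrho(y)$ and $\varrho'=\varrho(gu(\zeta)y)$. Lemma \ref{unique} applies to $\sN(V)=\varrho^k\|V\|$. Suppose that $\varrho'>\max(1,\varrho/b)$, and let $V$ attain $\varrho'$. By \eqref{phi} we have $\sN(V)\ll b^d\eps_k$, so $V$ is one of at most $n$ subgroups determined by $y$. Since $n/k\le d-k$, \eqref{phi} also gives
\[
\varrho'^{\,n}\ll b^{-n}\varrho^n\phi_V(\zeta)^{-(d-k)}.
\]
Let $\gamma_y=C(1+\sum_V\phi_V^{-(d-k)})$, summed over these subgroups. Then $\varrho'^{\,n}\le\gamma_y(\zeta)\varrho^n$ in all cases, and there is an extra factor $b^{-n}$ on the right if $\varrho'>1$. The sum of $\gamma_y$ over $\mathcal G=b^{-d}\Z^n\cap[0,1)^n$ is $\ll b^{dn}\log b$.

Now expand $\zeta=\sum_{l\ge0}b^{-dl}\zeta^{(l)}$ with $\zeta^{(l)}\in\mathcal G$. Put $y_0=y$ and $y_{l+1}=gu(\zeta^{(l)})y_l$. By \eqref{outK}, $\varrho(y_l)>1$ whenever $g^lu(\zeta)y\notin K$. So every $\zeta$ in our set satisfies
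\[
\prod_{l<L}\gamma_{y_l}(\zeta^{(l)})\ge b^{n(L-D)}\varrho(y)^{-n}.
\]
The sum of the left side over all strings of $L$ digits is at most $(Cb^{dn}\log b)^L$. The proposition follows.
\end{proof}

\section{A covering estimate for higher rank actions}

Fix $L>l_0$. A \emph{rule in direction $i$} assigns to each cube of level $l_0\le l<L$ a probability vector on the $b^2$ subintervals of its $i$-th side. Given $\xi$, let $Q_l$ be the cube of level $l$ containing it. The \emph{weight} of $\xi$ under the rule is the product, over $l_0\le l<L$, of the probabilities that $Q_l$ gives to the $i$-th side of $Q_{l+1}$. The weight depends only on $Q_L$.

\begin{lem}[Independence]\label{indep}
Let $F\subset[0,1)^n$. Suppose that for each $i$ there is a family of at most $S$ rules in direction $i$ such that every $\xi\in F$ has weight at least $\beta$ under one of them. Then $F$ meets at most $b^{2nl_0}(S/\beta)^n$ cubes of level $L$.
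\end{lem}

\begin{proof}
Choose one rule in each direction. At each cube, the product of the $n$ probability vectors is a probability vector on the subcubes of the next level. Hence the product of the $n$ weights, summed over the cubes of level $L$, equals $b^{2nl_0}$. So this product is at least $\beta^n$ on at most $b^{2nl_0}\beta^{-n}$ cubes. There are at most $S^n$ choices of rules.
\end{proof}

\begin{prop}\label{cover}
Let $F(h,l_0,L)$ be the set of $\xi\in E(h,l_0)$ with
\[
\#\{\tau\in\{1,\dots,L\}^n:g_\tau u(\xi)\Gamma\in K\}\le h^{n-1}l_0 .
\]
Then $F(h,l_0,L)$ meets at most $h^{n^2}b^{4nl_0}(Cb\log b)^{nL}$ cubes of level $L$.
\end{prop}

\begin{proof}
Fix $i$. For each of the $h^{n-1}$ offsets $\sigma\in\Sigma_i(h)$, the vectors $p_Q$ of Proposition \ref{contr} define a rule; on cubes missing $E$ we choose the vectors arbitrarily.

The points $\sigma+l\be_i$, with $\sigma\in\Sigma_i(h)$ and $l_0<l\le L$, are distinct elements of $\{1,\dots,L\}^n$. So for each $\xi\in F(h,l_0,L)$ there is a $\sigma$ such that $x_l(\xi)\in K$ for at most $l_0$ of these $l$. By \eqref{high} and Proposition \ref{contr}, the weight of $\xi$ under the corresponding rule is at least
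\[
(Cb\log b)^{-L}\,b^{-l_0}\,\frac{\alpha(Q_L)}{\alpha(Q_{l_0})}\ge(Cb\log b)^{-L}b^{-2l_0}.
\]
Now apply Lemma \ref{indep}.
\end{proof}

\section{Dimension of divergent on average trajectories}

\subsection{Upper bounds}

\begin{prop}\label{half}
We have
\[
\dim_H\{\xi\in\Div:\widehat\omega(\xi)<\infty\}\le\tfrac n2,\qquad
\dim_P\{\xi\in\Div:\omega(\xi)<\infty\}\le\tfrac n2 .
\]
\end{prop}

\begin{proof}
Fix an integer $r\ge2$. For integers $p\ge d^4$ put $F_{p,h}=F(h,ph,rph)$. Let $\xi\in\Div\cap[0,1)^n$. By \eqref{doa}, for each $p$ the counting condition in the definition of $F_{p,h}$ holds for all large $h$. The other condition is
\[
\psi_\xi(b^{12nh})\ge b^{-ph/2}.
\]
If $\omega(\xi)<\infty$, it holds for some $p$ and all large $h$. If $\widehat\omega(\xi)<\infty$, then by the monotonicity of $\psi_\xi$ it holds for some $p$ and infinitely many $h$.

By Proposition \ref{cover}, $F_{p,h}$ is covered by $\delta^{-s+o(1)}$ cubes of side $\delta=b^{-2rph}$ as $h\to\infty$, where
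\[
s=\frac n2+\frac{2n}r+O\Big(\frac{\log\log b}{\log b}\Big).
\]
Hence $\limsup_hF_{p,h}$ has Hausdorff dimension at most $s$. Each set $\bigcap_{h\ge h_0}F_{p,h}$ has upper box dimension at most $s$. Take countable unions, and let $r,b\to\infty$.
\end{proof}

The next lemma is classical; see \cite{Khi,Bak}.

\begin{lem}\label{liouville}
The set $Z=\{\xi:\widehat\omega(\xi)=\infty\}$ is contained in $\Div$. Moreover $\dim_HZ=n-1$ and $\dim_HZ^*=n-2$.
\end{lem}

\begin{proof}
Let $\xi\in Z$ and $\eta>0$. For large $N$ there is $\bm\ne0$ with $|\bm|\le e^{\eta N}$ and $\nz{\bm\cdot\xi}\le e^{-dN}$. The dual vector in \eqref{short} then has size $\ll e^{-\eta N}+e^{-N}$ for all $\tau\in[2\eta N,N]^n$. Thus $\xi\in\Div$.

The set $Z\setminus Z^*$ is the union of the rational hyperplanes, so it remains to treat $Z^*$. Let $\xi\in Z^*\cap[0,1)^n$ and $w>3$. There are infinitely many integers $T$ with $0<\psi_\xi(T)<\psi_\xi(T-1)\le T^{-w}$. Let these two minima be attained by $e'=\bm'\cdot\xi+m_0'$ and $e=\bm\cdot\xi+m_0$.

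Suppose that $\bm'=\lambda\bm$. Then $|\lambda|>1$, and $e'-\lambda e$ is a rational number with denominator at most $T$ and size at most $2T^{1-w}$. So it vanishes, contradicting $|e'|<|e|$. Therefore $\bm$ and $\bm'$ are independent, and $\xi$ is within $O(T^{1-w})$ of one of $O(T^{2n+2})$ affine subspaces of codimension two. This gives $\dim_HZ^*\le n-2+O(1/w)$ for every $w$.

Conversely, Khintchine \cite{Khi} constructed pairs $(\xi_1,\xi_2)$ on no rational line with $\widehat\omega=\infty$. For almost every $(\xi_3,\dots,\xi_n)$ the resulting vector lies in $Z^*$.
\end{proof}

Since $\frac n2\le n-1$ always, and $\frac n2\le n-2$ for $n\ge4$, these two results prove that $\dim_H\Div=d-2$. They also prove parts (1) and (3) of Theorem \ref{fine} and the upper bound in part (2).

\begin{prop}
$\dim_P\Div\le n^2/d$.
\end{prop}

\begin{proof}
Fix an integer $r$ and let $L=rh$. The points $\sigma+(l,\dots,l)$, with $\sigma\in\{1,\dots,h\}^{n-1}\times\{0\}$ and $1\le l\le L$, are distinct elements of $\{1,\dots,2L\}^n$. Let $\xi\in\Div\cap[0,1)^n$. By \eqref{doa}, for all large $h$ there is a $\sigma$ such that $g^lg_\sigma u(\xi)\Gamma\in K$ for at most $h$ values of $l\le L$.

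Write $g_\sigma u(\xi)=u(\zeta)g_\sigma$. The map $\zeta\mapsto\xi$ is a contraction, and $\zeta\in[0,b^{nh})^n$. We have $\|u(\xi)v\|\ge1$ for every $\xi$ and every nonzero integral $v$. Hence $\varrho(u(\bm)g_\sigma\Gamma)\le b^{nh}$ for all $\bm\in\Z^n$.

Apply Proposition \ref{central} to each $\sigma$ and each unit cube of values of $\zeta$. The set of $\xi$ for which a suitable $\sigma$ exists is covered by $b^{O(h)}(C\log b)^Lb^{n^2L}$ cubes of side $b^{-dL}$. Therefore
\[
\dim_P\Div\le\frac{n^2}d+O\Big(\frac1r+\frac{\log\log b}{\log b}\Big).\qedhere
\]
\end{proof}

\subsection{Lower bound for the packing dimension}
The next proposition completes the proof of Theorem \ref{main}.

\begin{prop}
$\dim_P\Div\ge n^2/d$.
\end{prop}

\begin{proof}
We construct a rapidly increasing sequence $M_k$ and a tree of rational points. A point $\bp/q$ of generation $k$ will satisfy $M_k\le q\le2M_k$ and $\gcd(p_1,q)=1$. We attach to it the closed cube of radius $M_k^{-k-2}$ centered at it. Start with any one such point, with $M_1\ge2$.

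Given $\bp/q$ of generation $k$ and a large $M$, consider the points $\bp'/q'$ with
\[
M\le q'\le2M,\qquad p_1'q-p_1q'=1,\qquad\Big|\frac{p_j'}{q'}-\frac{p_j}q\Big|\le\tfrac12M_k^{-k-2}\quad(j\ge2).
\]
In this paragraph and the next, constants may depend on $k$ and $M_k$. There are $\gg M^n$ such points. Put $\delta=M^{-d/n}$ and $Y=M^2\delta=M^{1-1/n}$. We count the pairs of distinct points $\bp'/q'$, $\bp''/q''$ at distance at most $\delta$.

For large $M$ such a pair has $q'\ne q''$. The first coordinates are $\frac{p_1}q+\frac1{qq'}$ and $\frac{p_1}q+\frac1{qq''}$, so $|q'-q''|\ll Y$. Hence $e=\gcd(q',q'')\ll Y$. For $j\ge2$, the integer $p_j'q''-p_j''q'$ is a multiple of $e$ of size $\ll Y$, and each of its values arises from $O(e)$ pairs $(p_j',p_j'')$. So there are $\ll MY\cdot Y^{n-1}=M^n$ close pairs in all. It follows that at least half of the points have $O(1)$ close neighbors, and we can select a $\delta$-separated subset of $\gg M^n$ points. These are the children of $\bp/q$.

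Choose $M=M_{k+1}$ so large that every point of generation $k$ has at least $M^{n-1/k}$ children, with cubes contained in its own. Let $F$ be the compact limit set. Every nonempty relatively open subset of $F$ has upper box dimension at least $n^2/d$. By Baire's theorem, $\dim_PF\ge n^2/d$.

It remains to show that $F\subset\Div$. Let $\xi\in F$ be the limit of the branch $\bp_k/q_k$. Then
\[
\nz{q_k\xi_j}\le2M_k^{-k-1}\ \text{ for all }j,\qquad\nz{q_{k-1}\xi_1}\le2/q_k .
\]
Given a large $N$, choose $k$ with $(k-1)\log M_{k-1}\le N<k\log M_k$. Fix $R>0$ and let $\tau\in\{1,\dots,N\}^n$. If $\bar\tau\ge\log q_k+R$, the first vector in \eqref{short} with $q=q_k$ has size $\ll e^{-R}+M_k^{-1}$. If $\bar\tau\le\log q_k-R$ and $\tau_1\ge\log q_{k-1}+R$, the second vector with $\bm=q_{k-1}\be_1$ has size $\ll e^{-R}$. The number of remaining $\tau$ is $O((R+\log M_{k-1})N^{n-1})=o(N^n)$.
\end{proof}

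\subsection{Vectors with shared denominators}\label{shared}
Fix real numbers $1<\kappa_1<\dots<\kappa_n$ with sum $\kappa$. Put $T_k=T_0^{\kappa^k}$, where $T_0$ is large. Starting from $q_0=1$ and $r_{0,i}=0$, define
\[
r_{k+1,i}=s_{k+1,i}\,q_k+r_{k,i},\qquad c_{k+1,i}=\prod_{j\ne i}r_{k+1,j},\qquad q_{k+1}=q_k+\prod_jr_{k+1,j}.
\]
Here the $s_{k+1,i}$ are any positive integers for which $T_k^{\kappa_i}\le r_{k+1,i}\le2T_k^{\kappa_i}$. For $k\ge1$ we have $q_k\asymp T_k$, and there are $\asymp T_k^{\kappa_i-1}$ choices for $s_{k+1,i}$.

Let $\mathcal C$ be the set of all vectors $\xi$ obtained in this way, with
\[
\xi_i=[0;s_{1,i},c_{1,i},s_{2,i},c_{2,i},\dots].
\]
The denominators of the convergents of $\xi_i$ are $q_0,r_{1,i},q_1,r_{2,i},q_2,\dots$. Let $\bp_k/q_k$ be the vector of convergents with denominator $q_k$, and put $\delta_k=\xi-\bp_k/q_k$. Then
\begin{equation}\label{cf}
\frac1{2q_kr_{k+1,i}}\le\delta_{k,i}\le\frac1{q_kr_{k+1,i}},\qquad\nz{r_{k+1,i}\,\xi_i}\le\frac1{q_{k+1}} .
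\end{equation}

\begin{prop}\label{cantor}
Every $\xi\in\mathcal C$ lies in $\Div$ and has $\omega(\xi)<\infty$. Moreover $\dim_P\mathcal C\ge\frac{\kappa-n}{2\kappa_n}$. If $n=2$ and $(\kappa_1,\kappa_2)=(\frac32,3)$, then $\dim_H\mathcal C\ge\frac27$.
\end{prop}

\begin{proof}
Suppose that $\tau\in\{1,\dots,N\}^n$ is at distance at least $R$ from all the hyperplanes $\bar\tau=\log q_k$ and $\tau_i=\log r_{k,i}$. Only $O(\log N)$ of these hyperplanes come near the box, so this excludes $o(N^n)$ points. Let $\log q_k<\bar\tau<\log q_{k+1}$. If $\tau_i>\log r_{k+1,i}$ for some $i$, take $\bm=r_{k+1,i}\be_i$ in \eqref{short}. Otherwise take $q=q_k$. By \eqref{cf}, either choice gives a vector of size $\ll e^{-R}$. Hence $\xi\in\Div$.

Choose $0<\lambda<1$ smaller than every $\kappa_{i+1}-\kappa_i$, and let $0<|\bm|\le T_k^\lambda$ with $k$ large. Since $\delta_{k,i}\asymp T_k^{-1-\kappa_i}$, the first nonzero term dominates the sum $\bm\cdot\delta_k$. So
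\[
T_k^{-1-\kappa_n}\ll|\bm\cdot\delta_k|\le\frac1{2q_k}.
\]
As $\bm\cdot\xi-\bm\cdot\delta_k\in q_k^{-1}\Z$, we get $\psi_\xi(T_k^\lambda)\gg T_k^{-1-\kappa_n}$. Thus $\omega(\xi)<\infty$.

Let $\nu$ be the measure on $\mathcal C$ obtained by making each choice uniformly. Fixing the choices up to stage $k$ defines a \emph{$k$-cylinder}. Its measure is $T_k^{-\beta+o(1)}$, where $\beta=\frac{\kappa-n}{\kappa-1}$. Suppose that $\xi,\xi'$ lie in the same $k$-cylinder and have values $s\ne s'$ of $s_{k+1,i}$. Their complete quotients at this place lie in $(s,s+\frac12)$ and $(s',s'+\frac12)$, so
\[
|\xi_i-\xi_i'|\gg|s-s'|\,T_k^{-2\kappa_i}.
\]
In particular, distinct $k$-cylinders are at distance $\gg T_{k-1}^{-2\kappa_n}$.

Consider a ball of radius $T_k^{-t}$, with $2\kappa_n/\kappa\le t\le2\kappa_n$; every small radius has this form. The ball meets $O(1)$ of the $k$-cylinders. In each of them it allows $\ll1+T_k^{2\kappa_i-t}$ values of $s_{k+1,i}$. So its measure is at most $T_k^{-f(t)+o(1)}$, where
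\[
f(t)=\beta+\sum_{i=1}^n\min\big(\kappa_i-1,\ \max(0,t-1-\kappa_i)\big).
\]
The mass distribution principles give $\dim_H\mathcal C\ge\min_tf(t)/t$ and
\[
\dim_P\mathcal C\ge\frac{f(2\kappa_n)}{2\kappa_n}\ge\frac{\kappa-n}{2\kappa_n}.
\]
For $(\kappa_1,\kappa_2)=(\frac32,3)$ we have $\beta=\frac57$. The local minima of $f(t)/t$ are then $\frac27$ at $t=\frac52$ and $\frac{17}{56}$ at $t=4$.
\end{proof}

Take $\kappa_i=m+i$ and let $m\to\infty$. Then $\frac{\kappa-n}{2\kappa_n}\to\frac n2$, which completes the proof of Theorem \ref{fine}.

\section{Exceptions to the inhomogeneous Littlewood conjecture}

Except in the last paragraph of \S\ref{upperXi}, we take $d=3$ and write $\{i,j\}=\{1,2\}$.

\subsection{Grids and measure classification}
Let $\widehat X=(G\ltimes\R^3)/(\Gamma\ltimes\Z^3)$ be the space of \emph{grids}, that is, translates of unimodular lattices. The projection $\pi:\widehat X\to X$ is proper. We use the following two results.

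\begin{thm}[{\cite[Corollary 1.4]{EKL}, \cite[Theorem 1.3]{EL}}]\label{rigid}
\leavevmode
\begin{enumerate}
\item An $A$-invariant ergodic probability measure on $X$ with positive entropy for some element of $A$ is the Haar measure.
\item An $A$-invariant ergodic probability measure on $\widehat X$ whose projection to $X$ has positive entropy for some element of $A$ is homogeneous.
\end{enumerate}
\end{thm}

Fix $c>0$ and $q_0\in\mathbb N$. Let $\Xi_0$ be the set of $\xi\in[0,1)^2$ for which some $\theta$ satisfies
\[
q\nz{q\xi_1-\theta_1}\nz{q\xi_2-\theta_2}\ge c\qquad\text{for all }q\ge q_0 .
\]
Countably many such sets cover $\Xi\cap[0,1)^2$. Let $\widehat Y$ be the set of grids that miss the open set
\[
\Omega=\{x\in\R^3:x_3>0,\ |x_1x_2x_3|<c\},
\]
and put $Y=\pi(\widehat Y)$. Both $\widehat Y$ and $Y$ are closed and $A$-invariant. Let $\mathcal M_i$ be the set of measures on $Y$ of mass at most one that are invariant under $g_{\be_i}$ and $g_{2\be_j}$. It is compact in the vague topology.

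\begin{lem}\label{zero}
\leavevmode
\begin{enumerate}
\item If $\xi^{(m)}\in\Xi_0$ and $\bar\tau^{(m)}\to\infty$, then every limit point of $g_{\tau^{(m)}}u(\xi^{(m)})\Gamma$ lies in $Y$.
\item Every $\mu\in\mathcal M_i$ has zero entropy for $g_{\be_i}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Along a subsequence, the grids $g_{\tau^{(m)}}\big(u(\xi^{(m)})\Z^3-(\theta^{(m)},0)\big)$ converge to a grid over the given limit point. Suppose that this grid meets $\Omega$. Then the approximating grids contain points of $\Omega$ whose last coordinate $qb^{-\bar\tau^{(m)}}$ is bounded below. So $q\to\infty$, which contradicts $\xi^{(m)}\in\Xi_0$.

(2) Suppose not. Normalize $\mu$ and average it over the compact group $A/\langle g_{\be_i},g_{2\be_j}\rangle$. This preserves the entropy, so some ergodic component is an $A$-invariant measure on $Y$ of positive entropy. By Theorem \ref{rigid}(1) it is the Haar measure.

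Since $\pi$ is proper and $A$ is amenable, this measure lifts to an $A$-invariant ergodic measure on $\widehat Y$. By Theorem \ref{rigid}(2), the lift is homogeneous under a closed group $S\supset A$, and $S$ projects onto $G$. Either $S=G\ltimes\R^3$, or $S$ is a conjugate of $G$ and hence the stabilizer of a point of $\R^3$. In the second case this point is fixed by $A$, so it is the origin. In both cases $G\subset S$, and $\widehat Y$ contains a $G$-orbit. This is impossible, because $G$ moves any nonzero vector into $\Omega$.
\end{proof}

\subsection{Upper bound}\label{upperXi}
Fix $b$ and $0<\eta<1$. The next lemma converts zero entropy into a covering statement.

\begin{lem}\label{blocks}
For each $\mu\in\mathcal M_i$ there are an integer $R\ge1/\eta$, an open set $O\subset X$ and $\delta>0$ such that $\mu(K\setminus O)<\eta$ and the following holds. For every $y\in X$, the set
\[
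\{\Delta_i:\ |\Delta_i|\le1,\ |\Delta_j|\le\delta,\ u(\Delta)y\in O\}
\]
is covered by at most $b^{4\eta R}$ intervals of length $b^{-2R}$.
\end{lem}

\begin{proof}
Choose a compact set $K'$ with $\mu(X\setminus K')<\eta^2/2$. Choose $0<r<1$ so that $b^2r$ is much smaller than the injectivity radius near $K'$. Take a finite partition $\mathcal P$ of $X$ with $\mu$-null boundaries and one atom $P_\infty\subset X\setminus K'$. We make the other atoms so small that, if $x$ and $u(\Delta)x$ lie in the same one of them and $|\Delta|\le b^2r$, then $|\Delta|\le r$.

Regard the atoms of $\bigvee_{l=1}^Rg_{\be_i}^{-l}\mathcal P$ as words of length $R$. By Lemma \ref{zero}(2), the words of measure less than $b^{-\eta R}$ have total measure $o(1)$ as $R\to\infty$. By Markov's inequality, the words with more than $\eta R$ letters $P_\infty$ have total measure less than $\eta/2$. At most $b^{\eta R}$ words remain. Let $O$ be the union of their interiors, and put $\delta=\frac12rb^{-R}$. For large $R$ we have $\mu(X\setminus O)<\eta$.

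Fix $y$ and one of the remaining words. Cover $[-1,1]$ by $\lceil2/r\rceil$ intervals of length $r$. Suppose that the values $\Delta_i$ belonging to this word have been covered by intervals of length $rb^{-2l}$. If letter $l+1$ is $P_\infty$, split each interval into $b^2$ pieces. Otherwise, two values in the same interval give two points of the same small atom at time $l+1$. These points differ by some $u(\Delta')$ with $|\Delta'|\le b^2r$, so $|\Delta'|\le r$. The two values are therefore within $rb^{-2l-2}$ of each other, and one interval of that length suffices.

After $R$ steps we have used at most $\lceil2/r\rceil b^{3\eta R}$ intervals for all the words together. For large $R$ this is at most $b^{4\eta R}$.
\end{proof}

The function $\mu\mapsto\mu(K\setminus O)$ is upper semicontinuous. By compactness, there is a finite list $\mathcal T_i$ of triples $(R,O,\delta)$ with the covering property such that each $\mu\in\mathcal M_i$ satisfies $\mu(K\setminus O)<\eta$ for one of them.

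\begin{lem}\label{offset}
There is $h$ such that for all $i$, all $L\ge h$ and all $\xi\in\Xi_0$, some $\sigma\in\Sigma_i(h)$ and some triple in $\mathcal T_i$ satisfy
\[
\#\{1\le l\le L:x_l(\xi)\in K\setminus O\}\le\eta L .
\]
\end{lem}

\begin{proof}
Otherwise there are counterexamples with $h\to\infty$ and $i$ fixed. For each of them, average the Dirac masses at $x_l(\xi)$ over $\sigma\in\Sigma_i(h)$ and $1\le l\le L$. A vague limit $\mu$ of these averages is invariant under $g_{\be_i}$ and $g_{2\be_j}$. By Lemma \ref{zero}(1) it is supported on $Y$, so $\mu\in\mathcal M_i$. But $\mu(K\setminus O)\ge\eta$ for every triple in $\mathcal T_i$, a contradiction.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{little}]
Take $h$ as in Lemma \ref{offset}. Let $l_0\ge d^4h$ be so large that $Bb^{-l_0}\le\delta$ for all the triples. Every point of $\Xi_0^*$ lies in $F=\Xi_0\cap E(h,l_0)$ for some such $l_0$. We estimate the upper box dimension of $F$.

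Fix $L>l_0$ and $i$. Choose $\sigma\in\Sigma_i(h)$, a triple in $\mathcal T_i$, and a family of disjoint \emph{blocks} $[l,l+R)\subset[l_0,L)$. There are at most $h\,\#\mathcal T_i\,2^L$ choices, and each defines a rule as follows.

Outside the blocks, use the vectors $p_Q$. Suppose that a block starts at $l$, and let $Q$ have level $l$. By \eqref{conj} and Lemma \ref{blocks}, the points $\xi\in Q$ with $x_l(\xi)\in O$ have their $i$-th coordinates in at most $2b^{4\eta R}$ $b$-adic intervals of length $b^{-2(l+R)}$. For the $R$ steps below $Q$, use the successive conditional probabilities of the uniform distribution on these intervals. Where this is undefined, choose the vectors arbitrarily.

Given $\xi\in F$, take $\sigma$ and the triple from Lemma \ref{offset}. Choose the blocks greedily: start a block at each time $l_0\le l\le L-R$ which is not in an earlier block and has $x_l(\xi)\in O$. By the first inequality of Proposition \ref{contr}, a block contributes to the weight of $\xi$ at least
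\[
\tfrac12b^{-4\eta R}\ge b^{-4\eta R}(Cb\log b)^{-R}\,\frac{\alpha(Q_{l+R})}{\alpha(Q_l)} .
\]
For the other steps we use the second inequality. By \eqref{high}, such a step from $l$ to $l+1$ has $\chi=1$ only if $x_{l+1}(\xi)\in K$. In that case either $x_{l+1}(\xi)\in K\setminus O$, or a block starts at $l+1$, or $l+1>L-R$. This happens at most $2\eta L+R$ times. So the weight of $\xi$ is at least
\[
(Cb\log b)^{-L}\,b^{-6\eta L-R-l_0}.
\]
By Lemma \ref{indep}, $F$ has upper box dimension at most $1+6\eta+O(\frac{\log\log b}{\log b})$. Hence $\dim_P\Xi^*\le1$. The rest of $\Xi$ lies on countably many lines, so $\dim_P\Xi\le1$ for $d=3$.

Now let $d\ge4$ and $\eps>0$. Cover the planar exceptional set by countably many bounded sets of upper box dimension at most $1+\eps$. If $\xi\in\Xi$, then every pair of its coordinates is a planar exception, because the other factors in \eqref{exception} are at most $1$. So $\Xi$ is covered by countably many sets all of whose projections to coordinate planes have upper box dimension at most $1+\eps$. For such a set, the projection to any three coordinates has upper box dimension at most $\frac32(1+\eps)$, by the Loomis--Whitney inequality. Split the $n$ coordinates into pairs and at most one triple. This gives $\dim_P\Xi\le\frac n2(1+\eps)$.
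\end{proof}

\subsection{Lower bound}
Let $n=2$ and let $\mathcal C$ be as in \S\ref{shared}. By Proposition \ref{cantor}, it suffices to show that every $\xi\in\mathcal C$ satisfies \eqref{exception} for a set of $\theta$ of dimension $2$. We use Khintchine's method \cite{Khi} of choosing $\theta$ against a lacunary family of dual vectors. The point is that for our vectors one lacunary family serves all weights at once.

\begin{lem}\label{lacunary}
Let $\xi\in\mathcal C$. There is a set $\mathcal L\subset\Z^2\setminus\{0\}$, with $O_\xi(1)$ elements in each shell $T\le|\bm|<2T$, such that for all $A_1,A_2\ge1$ some $\bm\in\mathcal L$ satisfies
\[
|m_1|\le2A_1,\qquad|m_2|\le2A_2,\qquad\nz{\bm\cdot\xi}\le\frac2{A_1A_2}.
\]
Moreover $m\be_i\in\mathcal L$ for every denominator $m$ of a convergent of $\xi_i$.
\end{lem}

\begin{proof}
Put the vectors $m\be_i$ into $\mathcal L$. Let $q_k\le A_1A_2<q_{k+1}$. If $A_i\ge r_{k+1,i}$ for some $i$, then $r_{k+1,i}\be_i$ works by \eqref{cf}. So assume that $A_i<r_{k+1,i}$ for both $i$.

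The lattice $\Lambda=\{\bm\in\Z^2:\bm\cdot\bp_k\equiv0\bmod q_k\}$ has covolume $q_k$. On it, consider the three inequalities
\[
|\delta_{k,1}m_1|\le\delta_{k,1}A_1,\qquad|\delta_{k,2}m_2|\le\delta_{k,2}A_2,\qquad|\delta_{k,1}m_1+\delta_{k,2}m_2|\le\frac1{A_1A_2}.
\]
Any two of the forms have determinant $\pm\delta_{k,1}\delta_{k,2}$. By \eqref{cf}, any two of the bounds have product at least $q_k\delta_{k,1}\delta_{k,2}$. Let $\ell,\ell'$ be the two forms with the smallest bounds. By Minkowski's theorem, some nonzero $\bm\in\Lambda$ satisfies their inequalities. It then satisfies the third up to a factor $2$, so it has the required properties.

We may take $\bm$ \emph{minimal} for $(\ell,\ell')$. This means that no nonzero point of $\Lambda$ has both $|\ell|$ and $|\ell'|$ at most as large, with one of them strictly smaller. Let $\mathcal L_k$ be the set of the vectors so chosen, and add it to $\mathcal L$.

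We count $\mathcal L_k$ in a shell, for each of the three pairs of forms. Two distinct minimal points cannot both have $\ell\in[T,2T)$ and the same sign of $\ell'$, since their difference would contradict minimality. So each dyadic range of $|\ell|$, and likewise of $|\ell'|$, contains $O(1)$ minimal points. Write $\bm=\ell(\bm)\mathbf f+\ell'(\bm)\mathbf f'$, and let $x,x'$ be the norms of the two terms. Then $|\bm|\asymp\max(x,x')$ unless $\frac12\le x/x'\le2$. By minimality, the points of this last kind have values of $x$ within a factor $4$ of one another, so there are $O(1)$ of them. Hence $\mathcal L_k$ has $O(1)$ points in each shell.

Finally, every $\bm\in\mathcal L_k$ has $|\bm|\le2q_{k+1}$ and $\nz{\bm\cdot\xi}\le2/q_k$. Since $\omega(\xi)<\infty$, there is $\lambda>0$ such that $|\bm|\ge q_k^\lambda$ for all large $k$. As $\log q_k$ grows geometrically, each shell meets $O_\xi(1)$ of the sets $\mathcal L_k$.
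\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem \ref{little}]
Let $R$ be a large integer and $l\ge1$. There are $O_\xi(\log R)$ vectors $\bm\in\mathcal L$ with $R^{l-1}\le|\bm|<R^l$. For each of them, the set $\{\theta:\nz{\bm\cdot\theta}<R^{-2}\}$ meets a square of side $R^{-l}$ in $O(1)$ strips of width $O(R^{-l-1})$. So it meets $O(R)$ of the $R^2$ subsquares of side $R^{-l-1}$. Removing these subsquares at every stage leaves a Cantor set whose dimension tends to $2$ as $R\to\infty$. Thus the set of $\theta$ with $\inf_{\bm\in\mathcal L}\nz{\bm\cdot\theta}>0$ has Hausdorff dimension $2$.

Fix such a $\theta$, and call the infimum $6\eps$. Let $q\ge1$ and $e_i=\nz{q\xi_i-\theta_i}$. For every $\bm\in\mathcal L$,
\begin{equation}\label{transfer}
6\eps\le q\nz{\bm\cdot\xi}+|m_1|e_1+|m_2|e_2 .
\end{equation}
First take $\bm=m\be_i$, where $m$ is the largest denominator of a convergent of $\xi_i$ not exceeding $q/\eps$. Then $\nz{m\xi_i}\le\eps/q$, so \eqref{transfer} gives $qe_i\ge\eps^2$. Hence $qe_1e_2\ge\eps^3$ if $e_1>\eps$ or $e_2>\eps$.

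Otherwise apply Lemma \ref{lacunary} with $A_i=\eps/e_i\ge1$. Now \eqref{transfer} gives $6\eps\le2qe_1e_2/\eps^2+4\eps$, and again $qe_1e_2\ge\eps^3$. So \eqref{exception} holds.

Since $\omega$ is finite on $\mathcal C$, we conclude that $\mathcal C\subset\Xi^*$. Proposition \ref{cantor} now gives $\dim_H\Xi^*\ge\frac27$. Taking $(\kappa_1,\kappa_2)=(m+1,m+2)$ and letting $m\to\infty$, it also gives $\dim_P\Xi^*\ge1$.
\end{proof}

\end{document}
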